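\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fG}{\mathfrak G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Lie}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\begin{document}

\begin{center}
{\LARGE\bf Optimal agreement of the energy-momentum complexes
in a static vacuum space-time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The classical energy-momentum complexes give different energy densities for
Weyl metrics in Weyl's coordinates. We determine how much of this disagreement
survives a change of time-independent asymptotically Cartesian coordinates, for
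every asymptotically flat static vacuum metric of non-zero mass. Axial symmetry
is not assumed. The Einstein, Landau--Lifshitz and Papapetrou densities can
always be made equal, and they can be made to agree with the Bergmann density to
any order in $1/r$. If the M{\o}ller or the Weinberg density is added, the five
can be equal near infinity only for the Schwarzschild metric. For any other
metric the best rate of agreement is $r^{-l-4}$ with M{\o}ller and $r^{-l-5}$
with Weinberg ($r^{-6}$ if $l=2$), where $l$ is the order of the first non-zero
multipole moment after the mass. For the Curzon metric the best rate is $r^{-6}$,
against $r^{-4}$ in Weyl's coordinates.
\end{abstract}

\section{Introduction}

General relativity has no tensor for the energy density of the gravitational
field. In its place stand the complexes of Einstein (E) \cite{E}, Landau and
Lifshitz (LL) \cite{LL}, Papapetrou (P) \cite{P}, Bergmann and Thomson (B)
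\cite{B}, Weinberg (W) \cite{W} and M{\o}ller (M) \cite{M}. Their densities
depend on the coordinates, and a long line of work asks when they agree.
Aguirregabiria, Chamorro and Virbhadra \cite{ACV} proved that (ELLPW) coincide
for Kerr--Schild metrics in Kerr--Schild Cartesian coordinates, and Xulu \cite{X}
added (B) to this list. Virbhadra \cite{V} found that the agreement fails for
general spherical metrics, and asked whether it is accidental. Some special
spherical cases of agreement are given in \cite{MA}. Chen, Liu and Nester
\cite{CLN} showed that many complexes assign the same energy to a closed surface
when the Minkowski reference is matched to the metric on that surface. Their
result concerns one surface integral and not the densities in a region.

Gad \cite{G1} computed the Einstein and Papapetrou densities of the Weyl and
Curzon metrics and found that they differ. Comparing with \cite{G2}, he concluded
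that the five prescriptions (ELLPBM) disagree, although for the Curzon metric all
of them tend to zero at infinity. Later calculations for Weyl metrics, including
teleparallel ones, also found disagreement \cite{SF,SA}. Each of these
calculations uses a fixed coordinate system. They therefore leave open whether
the disagreement is a property of the space-time or only of the coordinates.

In this paper we answer that question near infinity. We use $G=c=1$ and signature
$(-+++)$. Greek indices run from 0 to 3 and Latin indices from 1 to 3. We put
$r=|x|$ and $n=x/r$, and write $w\in S^{-q}$ if
$\partial^\alpha w=O(r^{-q-|\alpha|})$ for every multi-index $\alpha$. In a chart
in which $\partial_0$ is the static Killing vector, a static metric reads
\begin{equation}\label{metric}
g=-V^2(dx^0+a_i\,dx^i)^2+\gamma_{ij}\,dx^idx^j ,\qquad da=0 .
\end{equation}
The chart is \emph{static} if $a=0$. We call it \emph{admissible} if it covers the
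exterior of a ball and, for some $\epsilon>0$,
\begin{equation}\label{adm}
g_{\mu\nu}=\eta_{\mu\nu}+\frac{\kappa_{\mu\nu}(n)}{r}+S^{-1-\epsilon},
\qquad \kappa_{ij}(-n)=\kappa_{ij}(n).
\end{equation}
These are the usual conditions at spatial infinity, with the parity condition of
Regge and Teitelboim \cite{RT} on the spatial components. The isotropic, harmonic
and Kerr--Schild charts of the Schwarzschild metric are admissible. So is the
Cartesian form of Weyl's chart for an asymptotically flat Weyl metric
\begin{equation}\label{weyl}
g=-e^{2\lambda}dt^2+e^{2\nu-2\lambda}(d\rho^2+dz^2)+\rho^2e^{-2\lambda}d\phi^2 .
\end{equation}
The Curzon metric is the case $\lambda=-m/r$, $\nu=-m^2\rho^2/(2r^4)$.

\begin{theorem}
Let $g$ be a static vacuum metric of mass $m\neq0$ which has an admissible chart.
\begin{enumerate}
\item[(a)] There is a static admissible chart in which the three energy densities
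(ELLP) are equal.
\item[(b)] For every $N$ there is an admissible chart in which the four energy
densities (ELLPB) differ by $O(r^{-N})$.
\item[(c)] Suppose that $g$ is not the Schwarzschild metric near infinity. Let
$l\ge2$ be the order of its first non-zero multipole moment after the mass, taken
about the centre of mass. There is an admissible chart in which the five energy
densities (ELLPBM) differ by $O(r^{-N})$ if and only if $N\le l+4$. For (ELLPBW)
the condition is $N\le6$ if $l=2$, and $N\le l+5$ if $l\ge3$.
\end{enumerate}
In particular, the densities (ELLPBM), or the densities (ELLPBW), are equal near
infinity in some admissible chart if and only if $g$ is the Schwarzschild metric
there.
\end{theorem}

The ``if'' in the last sentence is the known Kerr--Schild case \cite{ACV,X}. To
our knowledge the rest is new. Parts (a), (b) and (c) are proved in Sections 3, 5
and 6.

\section{Energy-Momentum Complexes}

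Put $D=\sqrt{-\det g}$, $\fg^{\mu\nu}=Dg^{\mu\nu}$ and
$\fG^{\mu\alpha\nu\beta}=\fg^{\mu\nu}\fg^{\alpha\beta}-\fg^{\alpha\nu}\fg^{\mu\beta}$.
Let $\Delta$ be the flat Laplacian. For a time-independent metric the six energy
densities, multiplied by $16\pi$, are
\begin{align*}
E&=-\partial_i\big(g_{0\nu}D^{-1}\partial_j\fG^{0i\nu j}\big),
& L&=\partial_iX^i,\\
P&=\Delta\fg^{00}-\partial_i\partial_j\fg^{ij},
& B&=\partial_i(D^{-1}X^i),\\
M&=2\partial_i\big(Dg^{0\alpha}g^{i\beta}
 (\partial_\beta g_{0\alpha}-\partial_\alpha g_{0\beta})\big),
& W&=\partial_i\partial_jg_{ij}-\Delta g_{ii}.
\end{align*}
Here $X^i=\partial_j\fG^{0i0j}=-\partial_j\cof(g_{kl})^{ij}$, and $\cof$ is the
cofactor matrix of a $3\times3$ matrix.

Since $g_{0\nu}\fG^{0i\nu j}=D\fg^{ij}$, the product rule gives
$E=M/2-\partial_i(D^{-1}\partial_j(D\fg^{ij}))$. For the metric \eqref{metric} we
have $M=2\partial_i(\fg^{ij}\partial_j\log V^2)$. Put $u=\log(D/V^2)$ and
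$X_0^i=-\partial_j\cof(\gamma)^{ij}$. As $\cof(\gamma)^{ij}=e^u\fg^{ij}$, we obtain
\begin{equation}\label{E}
E=-\partial_i\partial_j\fg^{ij}-\partial_i(\fg^{ij}\partial_ju)
 =\partial_i(V^2D^{-1}X_0^i).
\end{equation}
The following identities therefore hold for every static metric:
\begin{align}
L-B&=\partial_i\big((1-D^{-1})X^i\big),\label{LB}\\
L-P&=\partial_i\partial_j\big[(\fg^{00}+1)(\fg^{ij}-\delta^{ij})
      -\fg^{0i}\fg^{0j}\big],\label{LP}\\
W-L&=\partial_i\partial_j\cof(g_{kl}-\delta_{kl})^{ij},\label{WL}\\
P-E&=\Delta(\fg^{00}+1+u)+\partial_i\big((\fg^{ij}-\delta^{ij})\partial_ju\big),
      \label{PE}\\
B-E&=\partial_i\big(D^{-1}(X^i-V^2X_0^i)\big).\label{BE}
\end{align}
For \eqref{WL} use $\cof(I+k)=I+(\tr k)I-k+\cof k$. In \eqref{PE} note that
$\fg^{00}=D|a|_\gamma^2-e^u$.

In vacuum $\Delta_\gamma V=0$, so $M=4\sqrt{\det\gamma}\,\Delta_\gamma V$ vanishes.
This is Komar's identity \cite{K}, and it corrects the non-zero M{\o}ller entry in
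the table of \cite{G1}. We may then replace $u$ by $\log D$ in \eqref{E}, which gives
\begin{equation}\label{vac}
E=-\partial_i\partial_j\fg^{ij}-\partial_i(\fg^{ij}\partial_j\log D),\qquad
P-E=\Delta\fg^{00}+\partial_i(\fg^{ij}\partial_j\log D).
\end{equation}
This expression for $E$ is the divergence that separates the Hilbert Lagrangian
from Einstein's first-order Lagrangian \cite{LL}. Hence in vacuum
\begin{equation}\label{GG}
E-M=-\fg^{\mu\nu}\big(\Gamma^\alpha_{\mu\beta}\Gamma^\beta_{\nu\alpha}
 -\Gamma^\alpha_{\mu\nu}\Gamma^\beta_{\alpha\beta}\big).
\end{equation}
The right sides of \eqref{LB}--\eqref{BE} and \eqref{GG} are \emph{at least
quadratic}: they are sums of terms $\partial g\,\partial g$ and
$(g-\eta)\partial^2g$, with coefficients smooth in $g$. In particular all six
densities lie in $S^{-4}$ in every admissible chart.

Let $\sigma$ be the metric of the unit sphere, with operators $\nabla$, $\dv_S$
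and $\Delta_S$. We write $\av{\cdot}$ for the mean over a sphere, a prime for
$\partial_r$, and $\theta=r\partial_r$. A symmetric tensor $Q$ has a radial, a
mixed and a tangential block $Q_n,Q_{nT},Q_T$ in an orthonormal frame, and
\begin{equation}\label{DD}
r^2\partial_i\partial_jQ^{ij}=(r^2Q_n)''+\frac2r(r^2\dv_SQ_{nT})'
 -(r\tr Q_T)'+\dv_S\dv_SQ_T .
\end{equation}
The second and fourth terms have mean zero.

We shall use two elementary facts.
\begin{itemize}
\item If $(\theta+c)w\in S^{-q}$ and $q\ne c$, integration along rays gives
$w=r^{-c}w_*(n)+S^{-q}$. We lower $q$ slightly whenever $q=c$ would occur.
\item If $w$ lies in some $S^{-q_0}$ and its mean square over the shell
$r<|x|<2r$ is $O(r^{-2q})$, then $w\in S^{-q_1}$ for all $q_1<q$. This is the
Gagliardo--Nirenberg inequality on rescaled shells. We call it interpolation.
\end{itemize}

\section{The Einstein, Landau--Lifshitz and Papapetrou Prescriptions}

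In Weyl's chart $a=0$ and $u=2\nu-4\lambda=4m/r+S^{-2}$. The tensor
$\fg^{ij}-\delta^{ij}$ has only a $\phi\phi$ component, so \eqref{PE} becomes
\begin{equation}\label{gad}
P-E=-\Delta(e^u-1-u)=-\frac{16m^2}{r^4}+O(r^{-5}).
\end{equation}
This is the discrepancy found in \cite{G1}, in closed form. It can be removed by
changing the radial coordinate.

\begin{proof}[Proof of (a)]
Take a static chart with $V=1-m/r+S^{-2}$ and $\gamma=(1+2m/r)I+S^{-2}$. Such a
chart always exists \cite{SB}, and Weyl's chart is an example. Under spatial
changes of coordinates $e^u=\sqrt{\det\gamma}/V$ is a scalar density. Keep $n$ and
define a new radius by
\begin{equation}\label{radius}
\tilde r^3=r_0^3+3\int_{r_0}^r e^{u(sn)}s^2\,ds .
\end{equation}
This is an elementary case of Moser's normalization of a volume form \cite{Mo}.
It is a diffeomorphism of the region $r>r_0$, and
$\tilde r=r+2m+S^{-1}$, so the new chart is admissible. Since
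$d^3\tilde x=e^ud^3x$, in the new chart $u=0$, $\fg^{00}=-1$ and $\fg^{0i}=0$.
Equations \eqref{LP} and \eqref{PE} give $E=L=P$.
\end{proof}

The momentum densities vanish in this chart, by time reversal. For the Curzon
metric the integrand in \eqref{radius} is
$s^2\exp(4m/s-m^2\sin^2\vartheta/s^2)$, where $\vartheta$ is the polar angle.

\section{The Complexes near the Schwarzschild Metric}

\subsection{A reference chart}

We use two published results on static vacuum fields with the fall-off
\eqref{adm}; both are reviewed in \cite{BSch}.
\begin{itemize}
\item For every $k$ there is a static chart in which $V$ and $\gamma_{ij}$ are
finite sums of powers of $1/r$ times polynomials in $n$, with remainders in
$S^{-k}$. The coefficients are determined by the multipole moments. The moment of
order $j$ first enters at order $r^{-j-1}$, through the Newtonian potential
\cite{SB}.
\item If $m\ne0$, the moments determine the metric near infinity \cite{BS,Ku}.
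\end{itemize}
From now on $g$ is not the Schwarzschild metric. Put $\psi=2m/r$, $f=1-\psi$ and
$\Lambda=l(l+1)$. By these results there is a static chart in which
\begin{equation}\label{h}
g=-f\,dt^2+\frac{dr^2}{f}+r^2\sigma+h,\qquad
h=\frac{Y(n)}{r^{l+1}}\,(dt^2+dx^idx^i)+S^{-l-2},
\end{equation}
where $Y\neq0$ is a spherical harmonic of degree $l$. We write $\bar g$ for the
Schwarzschild part. The tensor $h$ solves the vacuum equations linearized about
$\bar g$, up to an error in $S^{-2l-4}$. We need two of its components.

First, let $h_0$ be the average of $h$ over rotations. After a radial shift,
$h_0=fH_0\,dt^2+H_2\,dr^2/f+S^{-2l-2}$. The linearized equations give
$(rfH_2)'\in S^{-2l-2}$ and then $H_0'\in S^{-2l-3}$. Since $h_0$ decays faster
than $1/r$,
\begin{equation}\label{h0}
h_0\in S^{-2l-2}.
\end{equation}

Second, a vector field $\hat\zeta\in S^{-l}$ brings the even-parity component of
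$h$ along $Y$ to the Regge--Wheeler gauge \cite{RW,MP}. The trace-free angular,
the radial-angular and the $tt$ equations then show that this component is
$\Lie_{\hat\zeta}\bar g+h_Y+S^{-2l-2}$, where
\[
h_Y=fH\,dt^2+\frac{H}{f}\,dr^2+r^2K\sigma
\]
is the exact decaying solution of the linearized equations. It satisfies
\[
K'=H'+\frac{2mH}{r^2f},\qquad (r^2fH')'=\Big(\Lambda+\frac{4m^2}{r^2f}\Big)H .
\]
Solving in powers of $1/r$ gives
\begin{equation}\label{HK}
\begin{aligned}
H&=\frac{Y}{r^{l+1}}\Big(1+(l+1)\frac mr+\mu\frac{m^2}{r^2}+\cdots\Big),
\qquad \mu=\frac{(l+1)(l+2)}2+\frac{l^2+3l+6}{4l+6},\\
K&=\frac{Y}{r^{l+1}}\Big(1+\frac{l(l+3)}{l+2}\,\frac mr+\cdots\Big).
\end{aligned}
\end{equation}

Finally we replace $t$ by $t+2m\log(r-2m)$. We call the result the
\emph{reference chart} and denote its coordinates by $y^\mu$. It is admissible,
and in it $\bar g=\eta+\psi\,dv^2$ with $v=y^0+r$.

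Let $\cF$ be one of the expressions \eqref{LB}--\eqref{BE} or \eqref{GG}. All of
them vanish at $\bar g$. Let $\dot\cF$ be the linearization of $\cF$ at $\bar g$,
and let $\cF_2$ be its quadratic part at $\eta$. Because $\cF$ is at least
quadratic, $\dot\cF$ maps $S^{-q}$ into $S^{-3-q}$, and for $p>0$
\begin{equation}\label{taylor}
\cF(\bar g+e)=\dot\cF(e)+\cF_2(e)+S^{-5-2p}\qquad\text{if }e\in S^{-1-p}.
\end{equation}
The operator $\dot\cF$ commutes with rotations and reflections.

\subsection{Linear and quadratic terms}

For a time-independent vector field $\zeta=(\zeta^0,\xi)$ write $\xi=An+\beta$,
with $\beta$ tangent to the spheres, and put $Z=\theta\zeta^0$.

\begin{lemma}\label{lin}
Let $e=\Lie_\zeta\bar g+h_Y$, or let $e=\Lie_\zeta\bar g$ and put $H=K=0$. Let
$\tau=\frac12\bar g^{\mu\nu}e_{\mu\nu}=K+\dv\xi$. Then
$\dot L-\dot B=4mr^{-2}\tau'$. Up to terms linear in $\tau$, which change the
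densities by $S^{-3-q}$ when $\tau\in S^{-q}$,
\begin{align}
r^4(\dot P-\dot E)&=-2m\big[(\theta-1)(\theta-2)+\Delta_S\big](2Z-A+J),\label{l1}\\
r^4(\dot W-\dot L)&=4m\cA,\qquad r^4(\dot L-\dot P)=4m(\cZ-\cA),\label{l2}\\
r^2\dot E&=6mA''+(r^2fH)''-\frac2r(r^3fK')'-(\Delta_S+2)K,\label{l3}
\end{align}
where $J=r^2(1+\psi^2)H/(2mf)$ and
\begin{align*}
\cA&=(\theta^2+2+\Delta_S)A+\tfrac12(\Delta_S+2)(rK),\\
\cZ&=\big(\theta(\theta-1)+\Delta_S\big)Z+\theta(\theta-1)\big(rH/f-rK\big).
\end{align*}
\end{lemma}

\begin{proof}
At $\bar g$ we have $D=1$ and $X=4mn/r^2$, and the variation of $D$ is $\tau$.
This gives $\dot L-\dot B$. Since $e$ solves the linearized vacuum equations, we
may use \eqref{vac} for $E$ and $P-E$.

Use the coordinates $(v,r,n)$, in which $\bar g=-f\,dv^2+2\,dv\,dr+r^2\sigma$.
Put $F=\zeta^0+A$ and $b=\beta/r$, and let $e_T$ be the angular block of $e$
divided by $r^2$. Then
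\begin{align*}
e_{vv}&=fH-f'A, & e_{vr}&=-H-fF'+A', & e_{rr}&=2H/f+2F',\\
e_{vT}&=\nabla(A-fF), & e_{rT}&=\nabla F+r^2b', & e_T&=(K+2A/r)\sigma+\Lie_b\sigma .
\end{align*}
Suppose first that $\tau=0$. Then $\dv_Sb=-K-A'-2A/r$ and $\tr e_T=-2A'$. The
identity $\dv_S\dv_S\Lie_b\sigma=2(\Delta_S+1)\dv_Sb$ gives
\[
\dv_S\dv_Se_T=-(\Delta_S+2)(K+2A/r)-2(\Delta_S+1)A'.
\]
The gradients of the Kerr--Schild time and of $r$ are $\psi\partial_r-\partial_v$
and $\partial_v+f\partial_r$. Hence $e^{00}=2mr^{-2}(2Z-A+J)$, and \eqref{l1} is
the equation $\dot P-\dot E=-\Delta e^{00}$.

The other three quantities have the form $\partial_i\partial_jQ^{ij}$, with the
following blocks $(Q_n,Q_{nT},Q_T)$:
\begin{align*}
\dot W-\dot L:&\quad\psi\,\big(0,\ 0,\ \sigma\tr e_T-e_T\big),\\
\dot L-\dot P:&\quad\psi\,\big(e_{rr},\ e_{rT}/r,\ e_T\big),\\
\dot E:&\quad\big(fH-f'A+2fA',\ (\nabla A+r^2fb')/r,\ e_T\big).
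\end{align*}
By \eqref{DD},
\begin{align*}
r^2\psi^{-1}(\dot W-\dot L)&=(\Delta_S-\theta)\tr e_T-\dv_S\dv_Se_T=2\cA/r,\\
r^2\psi^{-1}(\dot W-\dot P)&=r(re_{rr})''+2(\dv_Se_{rT})'+(\Delta_S-2\theta)\tr e_T
 =2\cZ/r .
\end{align*}
This proves \eqref{l2}. In $r^2\dot E$ the terms in $A$ without a factor $m$
cancel. The remaining terms in $A$ are
\[
-2m(A+2rA')''+\frac{4m}{r}\,(r^2A''+2rA'-2A)'=6mA'',
\]
and the terms in $H$ and $K$ are those in \eqref{l3}.

If $\tau\ne0$, each additional term in \eqref{l1} and \eqref{l2} carries a factor
$\psi$. The same holds for $\dot E$, because the term $-2\Delta\tau$ from
\eqref{vac} cancels the term $2\Delta\tau$ produced by $\dv_Sb$ in \eqref{DD}.
\end{proof}

\begin{lemma}\label{quad}
Let $e=\Lie_\zeta\eta$ and $\Omega=\curl\xi$. Up to terms that contain $\dv\xi$ or
its derivatives,
\begin{align*}
(P-E)_2&=\Delta(\partial_i\zeta^0\,\partial_i\zeta^0),
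&(L-P)_2&=-\partial_i\partial_j(\partial_i\zeta^0\,\partial_j\zeta^0),\\
(E-M)_2&=-\partial_i\partial_j(\partial_k\xi^i\,\partial_k\xi^j),
&(W-L)_2&=-\partial_i\partial_j(\Omega^i\Omega^j).
\end{align*}
\end{lemma}

\begin{proof}
To first order $a=d\zeta^0$ and $u=-(\fg^{00}+1)=\dv\xi$. So \eqref{PE} and
\eqref{LP} give the first line. The non-zero Christoffel symbols are
$\Gamma^\mu_{ij}=\partial_i\partial_j\zeta^\mu$, and \eqref{GG} gives the third
formula. For the last one write
$\cof(e)^{ij}=\frac12\varepsilon^{iab}\varepsilon^{jcd}e_{ac}e_{bd}$. We have
$\varepsilon^{iab}\partial_ie_{ac}=\partial_c\Omega^b$, and so
$\varepsilon^{iab}\varepsilon^{jcd}\partial_i\partial_je_{ac}=0$. Therefore
$\partial_i\partial_j\cof(e)^{ij}=-\partial_c\Omega^b\partial_b\Omega^c$, which is
the claim because $\dv\Omega=0$.
\end{proof}

The tensors in the second line of Lemma \ref{quad} are positive semi-definite.
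This is what will prevent a large change of coordinates from hiding the multipole
moments.

\section{The Bergmann Prescription}

\begin{proof}[Proof of (b)]
Say that a function has \emph{order} $s$ if it is a finite sum of terms
$r^{-j}(\log r)^k$ times spherical harmonics, with $j\ge s$ and $2j$ an integer.
We allow a remainder that decays as fast as the given $N$ requires. A non-zero
polynomial in $\theta$ maps the span of the functions $r^{-s}(\log r)^k$ onto
itself.

Let $T_\omega$ rotate each sphere about the $z$ axis through the angle $\omega(r)$.
We use charts $x$ with $y=T_\omega(x+\zeta)$, where $\zeta$ and
$\omega-r^{-3/2}$ have order 2. These charts are admissible.

If $h=0$ and $\zeta=0$, then $D=1$ and $g^{00}=-1-\psi$, so $L=B$ and $P=E$. Put
$\chi=r\omega'\sin\vartheta$ and let $\hat\phi$ be the azimuthal unit vector. The
tensor in \eqref{LP} has $Q_n=0$, $Q_{nT}=\psi\chi\hat\phi$ and
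$Q_T=-\psi\chi^2\hat\phi\otimes\hat\phi$. Since $\dv_SQ_{nT}=0$, formula \eqref{DD}
shows that $r^4(L-P)$ has order 2, and that
\begin{equation}\label{twist}
r^4\av{L-P}=\tfrac43mr^2(r^2\omega'^2)'=-9mr^{-2}+\cdots .
\end{equation}
With $h$ restored, the three functions $r^4(L-B)$, $r^4(P-E)$ and $r^4(L-P)$ have
order 2.

Suppose that they have order $s\ge2$. We show how to raise this to $s+\frac12$.
Adding a term of order $s$ to $\zeta$ changes their leading terms as in Lemma
\ref{lin}, with $H=K=0$. Its coupling to the rotation $T_\omega$ has order
$s+\frac12$.

We first remove the spherical means of the leading terms. If $s=2$, only
$\av{L-P}$ has a non-zero leading term, the one in \eqref{twist}. The choice
$A=2Z=cr^{-2}$ has $\tau=0$, does not change $P-E$ at this order, and adds
$-12mcr^{-2}$ to $r^4(L-P)$. So we take $c=-3/4$.

If $s>2$, choose a radial function $A$ to cancel $\av{L-B}$, using
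$\tau=(\theta+2)A/r$. Next choose a radial function $Z$ to cancel $\av{P-E}$.
Then add to $\omega$ a term $\omega_1$ of order $s-\frac12$. By \eqref{twist} it
changes $r^4\av{L-P}$ at order $s$ by $-4mr^2(r^{-1/2}\omega_1')'$, so it can be
chosen to cancel this mean. The displacement caused by $\omega_1$ has order
$s-\frac32$, and $\zeta$ and $rh$ have order 2. Hence $\omega_1$ affects
$r^4(L-B)$ and $r^4(P-E)$ only at order $s+\frac12$.

It remains to treat a harmonic of degree $j\ge1$. Now $\dv_S\beta$ is at our
disposal, so $\tau$, $A$ and $Z$ are independent. Choose $\tau$ to cancel $L-B$,
and choose $2Z-A$ to cancel $P-E$ by \eqref{l1}. When $2Z-A$ is fixed, $\cZ-\cA$
depends on $Z$ through the operator $j(j+1)-\theta^2-\theta-4$. So $Z$ can be
chosen to cancel $L-P$. Finitely many steps prove (b).
\end{proof}

\section{The M{\o}ller and Weinberg Prescriptions}

Suppose that in an admissible chart $x$ the densities (ELLPBM), or the densities
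(ELLPBW), differ by $O(r^{-N})$ with $N>6$. By interpolation we may lower $N$
slightly and assume that the differences lie in $S^{-N}$. By the \emph{fifth
equation} we mean $E-M\in S^{-N}$ in the first case and $W-L\in S^{-N}$ in the
second. We show that the chart must be close to the reference chart. The
multipole $Y$ will then give a contradiction if $N$ is too large.

\subsection{The leading order}

\begin{lemma}\label{lead}
After a Euclidean motion, a time translation and possibly a time reversal,
$y=x+\zeta$ with $\zeta\in S^{-p}$ for some $p>0$.
\end{lemma}

\begin{proof}
These operations preserve the hypotheses. Both charts have the same $\partial_0$,
so $y=x+\zeta$ with $\zeta$ independent of time. We compare the charts in the
standard way \cite{Ba}. Both metrics tend to $\eta$, so the Jacobian is bounded
and the two radii are comparable. The transformation law of the Christoffel
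symbols gives $\partial^2\zeta\in S^{-2}$. After an orthogonal transformation,
$\partial\zeta\in S^{-1}$. By \eqref{adm} the same law shows that $\partial^2\zeta$
is homogeneous of degree $-2$ up to $S^{-2-\epsilon}$, for a small $\epsilon>0$.
Hence
\[
\zeta^\mu=c^\mu\log r+\zeta^\mu_*(n)+S^{-\epsilon},\qquad
g-\eta=\psi\,dv^2+\Lie_\zeta\eta+S^{-1-\epsilon}.
\]
It follows that $\kappa_{ij}n^in^j=2m+2c^in^i$, and the parity condition gives
$c^i=0$.

In the rest of this proof we keep only the leading homogeneous terms, and we
write $\xi_*=An+\beta$. Then $g_{0i}=w_i/r$, where $w=\alpha n-\nabla\zeta_*^0$ and
$\alpha=2m-c^0$. Also
\[
\kappa_n=2m,\qquad\kappa_{nT}=\nabla A-\beta,\qquad
\kappa_T=2A\sigma+\Lie_\beta\sigma,
\]
and $D=1+d/r$ with $d=2A+\dv_S\beta=\frac12\tr\kappa_T$. The terms of order
$r^{-4}$ in all the differences must vanish. We use them one at a time.

The tensor in \eqref{LP} is $-r^{-2}[(2m+d)(dI-\kappa)+w\otimes w]$. The
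tangential trace of $dI-\kappa$ is zero, so \eqref{DD} gives
$r^4\av{L-P}=-\av{|\nabla\zeta^0_*|^2}$. Thus $\zeta_*^0$ is constant and
$w=\alpha n$.

Next, $X^i=\partial_j(\kappa_{ij}/r)-\partial_i(\kappa_{jj}/r)$. Write
$X=r^{-2}(X_nn+X_T)$. Then $X_n=4m+\dv_S\kappa_{nT}$, and $X$ is divergence-free
because $L\in S^{-4}$. By \eqref{BE},
\[
B-E=\partial_i(\psi X^i)+\partial_i\partial_j(|a|^2\delta_{ij}-a_ia_j)
 =r^{-4}(2\alpha^2-2mX_n).
\]
So $X_n$ is constant. Therefore $X_n=4m$, $\dv_S\kappa_{nT}=0$ and $\alpha=\pm2m$.
Reversing time if necessary, and building the reference chart with the new time
orientation, we get $\alpha=2m$. This means $c^0=0$.

Equation \eqref{LB} now gives $X_T\cdot\nabla d=4md$. At a maximum or a minimum of
$d$ the left side vanishes, so $d=0$ everywhere. Together with
$\dv_S\kappa_{nT}=0$ this gives $(\Delta_S+2)A=0$. Thus $A$ is the radial
component of a constant vector. After a translation, $A=0$ and $\dv_S\beta=0$.

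Finally take the mean of the fifth equation. The terms linear in $\beta$ have mean
zero, because the average of $\beta$ over rotations is zero. By Lemma \ref{quad}
and \eqref{DD}, what remains is $-r^{-4}\av{|\nabla\beta|^2}$ in the M{\o}ller
case and $-r^{-4}\av{|\beta|^2}$ in the Weinberg case. The sphere has no non-zero
parallel vector field, so $\beta=0$ in both cases.
\end{proof}

\subsection{Improving the decay}

Put $d=1-D^{-1}$. By Lemma \ref{lead}, $X=4mn/r^2+S^{-2-p}$, where we may take
$p\le1$. Equation \eqref{LB} says that $X^i\partial_id+dL\in S^{-N}$. If
$d\in S^{-q}$, integration along rays gives $d\in S^{3-N}+S^{-q-p}$. Repeating
this step, we obtain
\begin{equation}\label{det}
D-1\in S^{3-N}.
\end{equation}

\begin{lemma}\label{boot}
We have $\zeta\in S^{-p}$ for every $p<p_*=\min\{l,(N-4)/2\}$.
\end{lemma}

\begin{proof}
Let $\zeta\in S^{-p}$ with $0<p<p_*$, and take a positive $\delta$ slightly below
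$\min\{p,1,l-p,N-4-2p\}$. We show that $\zeta\in S^{-p-\delta/3}$. This proves the
lemma, since $\delta$ can be kept bounded below on compact subsets of $(0,p_*)$.

In the chart $x$ the metric is $\bar g+e$, with
\begin{equation}\label{e}
e=\Lie_\zeta\bar g+h+S^{-2-2p}.
\end{equation}
By \eqref{det}, $\dv\xi\in S^{-1-p-\delta}$.

\emph{Step 1: the linear terms.} Let $\equiv$ denote equality modulo
$S^{-p-\delta}$. By \eqref{taylor} and \eqref{e},
$\cF(g)=\dot\cF(\Lie_\zeta\bar g)+S^{-4-p-\delta}$. So Lemma \ref{lin} applies
with $H=K=0$. In the Weinberg case the fifth equation gives $\cA\equiv0$. In the
M{\o}ller case it gives $\theta(\theta-1)A\equiv0$, hence $A\equiv0$, and again
$\cA\equiv0$. By \eqref{l2}, in both cases
\[
(\theta^2+2+\Delta_S)A\equiv0,\qquad\big(\theta(\theta-1)+\Delta_S\big)Z\equiv0 .
\]
Use these relations to eliminate $\Delta_S$ from \eqref{l1}. The result is
$4(\theta-1)Z\equiv3\theta A$. Applying $\theta(\theta-1)+\Delta_S$ to it gives
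$\theta(\theta+2)A\equiv0$. Since $A$ decays,
\begin{equation}\label{step1}
(\theta+2)A\equiv0,\qquad4(\theta-1)Z\equiv3\theta A .
\end{equation}
In particular $A$, $Z$ and $\zeta^0$ lie in $S^{-q}$, where $q=\min\{2,p+\delta\}$.

\emph{Step 2: the spherical means.} Let $\zeta_0$ be the average of $\zeta$ over
rotations. Its components are $\av{\zeta^0}$ and $\av An$. Since $\dot\cF$
commutes with rotations, \eqref{h0}, \eqref{taylor} and \eqref{e} give
\begin{equation}\label{mean}
\av{\cF(g)}=\dot\cF(\Lie_{\zeta_0}\bar g)+\av{\cF_2(\Lie_\zeta\eta)}
 +S^{-4-2p-\delta}.
\end{equation}
The terms omitted in Lemma \ref{quad} also lie in $S^{-4-2p-\delta}$.

The mean of \eqref{det} gives $(\theta+2)\av A\in S^{-2p-\delta}$, so
$\av A=cr^{-2}+S^{-2p-\delta}$. We claim that
\begin{equation}\label{step2}
\av A\in S^{-2p-\delta}.
\end{equation}
This is clear if $2p+\delta\le2$. Otherwise $q>1$. By Lemma \ref{quad} the
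quadratic terms in $\av{P-E}$ and $\av{L-P}$ then lie in $S^{-6-\epsilon}$ for
some $\epsilon>0$. Equations \eqref{mean} and \eqref{l1} give
$2\av Z=cr^{-2}+S^{-2-\epsilon}$. Then \eqref{l2} gives
$r^4\av{L-P}=-12mcr^{-2}+S^{-2-\epsilon}$. Since $N>6$, we conclude that $c=0$.

\emph{Step 3: positivity.} The linear terms of the fifth equation do not contain
$Z$. By \eqref{mean}, \eqref{step2} and Lemma \ref{quad},
$\av{\partial_i\partial_jQ^{ij}}\in S^{-4-2p-\delta}$, where $Q^{ij}$ is
$\partial_k\xi^i\partial_k\xi^j$ or $\Omega^i\Omega^j$. Since $Q\in S^{-2-2p}$, we
may integrate the mean of \eqref{DD} twice from infinity:
\[
r^2\av{Q_n}+\int_r^\infty s\,\av{\tr Q_T}(s)\,ds=O(r^{-2p-\delta}).
\]
Both terms are non-negative, and $|\Omega|^2\le2\tr Q$. So the mean square of
$\Omega$ over shells is $O(r^{-2-2p-\delta})$. Interpolation gives
$\Omega\in S^{-1-p-\delta/3}$.

\emph{Step 4: recovering $\zeta$.} We have
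\[
r\dv\xi=(\theta+2)A+\dv_S\beta,\qquad
r\Omega=(\curl_S\beta)\,n+n\times\big((\theta+1)\beta-\nabla A\big).
\]
By \eqref{step1} and Step 3, $\dv_S\beta$ and $\curl_S\beta$ lie in
$S^{-p-\delta/3}$. The sphere has no harmonic one-forms, so elliptic estimates put
$\beta$ in the same class. The tangential part of $\Omega$ then does the same for
$\nabla A$, and \eqref{step2} does so for $A$. Finally \eqref{step1} gives
$Z,\zeta^0\in S^{-p-\delta/3}$.
\end{proof}

\subsection{The multipole obstruction}

\begin{proof}[Proof of the ``only if'' statements in (c)]
Let $s<\min\{2l,N-4\}$. By Lemma \ref{boot}, \eqref{taylor} and \eqref{e}, we have
$\dot\cF(\Lie_\zeta\bar g+h)\in S^{-4-s}$ for each difference $\cF$ of our five
densities. By \eqref{det}, the trace of $\Lie_\zeta\bar g+h$ lies in $S^{-1-s}$.

Take the component along $Y$ and absorb $\hat\zeta$ into $\zeta$. Lemma \ref{lin}
then applies with $\Delta_S=-\Lambda$. We drop the factor $Y$, so that $A$ and $Z$
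are decaying functions of $r$. From \eqref{HK},
\begin{equation}\label{J}
\begin{aligned}
J&=\frac{r^{1-l}}{2m}+\frac{l+3}{2}\,r^{-l}+\Big(\frac\mu2+l+5\Big)mr^{-l-1}
 +S^{-l-2},\\
rH/f-rK&=\frac{2(l+3)}{l+2}\,mr^{-l-1}+S^{-l-2}.
\end{aligned}
\end{equation}
The only decaying solution of the homogeneous equation \eqref{l1} is $r^{1-l}$.
Hence, for some constant $c$,
\begin{equation}\label{key}
2Z-A+J=cr^{1-l}+S^{-s}.
\end{equation}

\emph{M{\o}ller, $N>l+4$.} Take $l<s<l+1$. By \eqref{HK}, the terms in $H$ and $K$
in \eqref{l3} add up to $4l(l-1)mr^{-l-2}+S^{-l-3}$. Therefore
\[
A=-\frac{2(l-1)}{3(l+1)}\,r^{-l}+S^{-s},\qquad
\cA=-\frac{(l-1)(3l^2+5l+14)}{6(l+1)}\,r^{-l}+S^{-s}.
\]
By \eqref{key}, $Z$ is a combination of $r^{1-l}$ and $r^{-l}$ modulo $S^{-s}$.
The operator $\theta(\theta-1)-\Lambda$ annihilates $r^{-l}$, so $\cZ$ has no term
in $r^{-l}$. The coefficient of $r^{-l}$ in $\cZ-\cA$ is thus non-zero. This
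contradicts $\cZ-\cA\in S^{-s}$.

\emph{Weinberg, $l=2$, $N>6$.} Take $2<s<3$. Both $\cA$ and $\cZ$ lie in $S^{-s}$.
The first condition reads $(\theta^2-4)A=2r^{-2}+S^{-s}$, so
$A=-\frac12r^{-2}\log r+O(r^{-2})$. The second gives $Z=O(r^{-2})$. The logarithm
contradicts \eqref{key}.

\emph{Weinberg, $l\ge3$, $N>l+5$.} Take $l+1<s<l+2$. Solving $\cA,\cZ\in S^{-s}$
with \eqref{HK} and \eqref{J} gives
\begin{align*}
A&=A_0r^{-l}+c_1r^{-\sqrt{\Lambda-2}}+\tfrac12l(l-1)\,mr^{-l-1}+S^{-s},\qquad
A_0=-\frac{(l-1)(l+2)}{2(l-2)},\\
Z&=c_2r^{-l}-(l+3)\,mr^{-l-1}+S^{-s},
\end{align*}
where $c_1,c_2$ are constants and $l<\sqrt{\Lambda-2}<l+1$. The coefficient of
$mr^{-l-1}$ on the left of \eqref{key} is
\[
-2(l+3)-\frac{l(l-1)}2+\frac\mu2+l+5=-\frac{l(l^2-1)}{4l+6}\neq0 ,
\]
which is again a contradiction.
\end{proof}

As a check, the last expression vanishes for $l=0$ and $l=1$. These values
correspond to a change of mass and a translation, which preserve the
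Kerr--Schild form.

\begin{proof}[Proof of the ``if'' statements in (c)]
In the reference chart $e=h\in S^{-l-1}$. By \eqref{taylor}, all six densities
differ by $O(r^{-l-4})$. This settles the M{\o}ller case, and the Weinberg case
for $l=2$.

For $l\ge3$ define the chart $x$ by $y=x+\zeta$, with
\[
A=A_0r^{-l}Y,\qquad 2Z=\Big(A_0-\frac{l+3}2\Big)r^{-l}Y ,
\]
and with $\beta$ the multiple of $\nabla Y$ that makes $\tau=0$. By \eqref{h},
$e=\Lie_\zeta\bar g+h_Y+S^{-l-2}$. Both $\cA$ and $\cZ$ lie in $S^{-l-1}$, and
$2Z-A+J=r^{1-l}Y/(2m)+S^{-l-1}$. Lemma \ref{lin} and \eqref{taylor} show that the
densities (ELLPBW) differ by $O(r^{-l-5})$.
\end{proof}

For the Curzon metric, $\lambda$ differs from the Schwarzschild potential in
Weyl's chart by $m^3P_2(\cos\vartheta)/(3r^3)+O(r^{-5})$. Its quadrupole moment is
therefore non-zero, and $l=2$. Table 1 collects the results.

\begin{table}[ht]
\centering
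\begin{tabular}{|l|c|c|}
\hline
\bf Prescriptions & \bf General metric & \bf Curzon metric\\ \hline
ELLP & exact equality & exact equality\\ \hline
ELLPB & any power of $1/r$ & any power of $1/r$\\ \hline
ELLPBM & $r^{-l-4}$ & $r^{-6}$\\ \hline
ELLPBW & $r^{-6}$ if $l=2$; $r^{-l-5}$ if $l\ge3$ & $r^{-6}$\\ \hline
All six & $r^{-l-4}$ & $r^{-6}$\\ \hline
\end{tabular}
\caption{Agreement of the energy densities attainable in admissible charts, for a
static vacuum metric with $m\neq0$ other than Schwarzschild. The last three rows
are optimal.}
\end{table}

\section*{Discussion}

The disagreement reported in \cite{G1} has two parts. The difference between the
Einstein and Papapetrou densities belongs to Weyl's coordinates. It has size
$r^{-4}$ there, and the quadrature \eqref{radius} removes it. The disagreement
among the five prescriptions (ELLPBM) belongs to the space-time. No admissible
chart removes it unless the metric is Schwarzschild, and its smallest possible
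size records the order of the first multipole moment.

The same holds for (ELLPBW). For static vacuum fields this gives a converse to
the theorem of \cite{ACV,X}, and an answer to Virbhadra's question \cite{V}. If
only the five energy densities agree near infinity, the metric is already the
Schwarzschild metric, and so is of Kerr--Schild class. Part (b) shows that the
obstruction at finite order disappears when the fifth prescription is dropped.

We have assumed that $m\ne0$ and that the charts are time-independent and satisfy
\eqref{adm}. The parity condition was used once, in Lemma \ref{lead}, to exclude
the spatial logarithmic translations of \cite{As}. We have not decided whether the
agreement in part (b) can be made exact, and we have not treated rotating fields.

\begin{thebibliography}{99}
\bibitem{E} A. Einstein, Sitzungsber. Preuss. Akad. Wiss. (1915) 778.
\bibitem{LL} L. D. Landau and E. M. Lifshitz, \emph{The Classical Theory of
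Fields}, 4th ed. (Pergamon, 1975), \S\S93, 96.
\bibitem{P} A. Papapetrou, Proc. R. Irish Acad. A {\bf 52} (1948) 11.
\bibitem{B} P. G. Bergmann and R. Thomson, Phys. Rev. {\bf 89} (1953) 400.
\bibitem{W} S. Weinberg, \emph{Gravitation and Cosmology} (Wiley, 1972).
\bibitem{M} C. M{\o}ller, Ann. Phys. (N.Y.) {\bf 4} (1958) 347.
\bibitem{ACV} J. M. Aguirregabiria, A. Chamorro and K. S. Virbhadra, Gen. Rel.
Grav. {\bf 28} (1996) 1393.
\bibitem{X} S. S. Xulu, arXiv:gr-qc/0702066.
\bibitem{V} K. S. Virbhadra, Phys. Rev. D {\bf 60} (1999) 104041.
\bibitem{MA} S. Mirshekari and A. M. Abbassi, arXiv:0808.0179.
\bibitem{CLN} C.-M. Chen, J.-L. Liu and J. M. Nester, arXiv:1805.07692.
\bibitem{G1} R. M. Gad, \emph{Energy and momentum associated with a static axially
symmetric vacuum space-time}, arXiv:gr-qc/0403097.
\bibitem{G2} R. M. Gad, arXiv:gr-qc/0403039; Gen. Rel. Grav. {\bf 38} (2006) 417,
arXiv:gr-qc/0404108.
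\bibitem{SF} M. Sharif and T. Fatima, arXiv:gr-qc/0507069; arXiv:gr-qc/0601060.
\bibitem{SA} M. Sharif and M. J. Amir, arXiv:0704.2099.
\bibitem{RT} T. Regge and C. Teitelboim, Ann. Phys. (N.Y.) {\bf 88} (1974) 286.
\bibitem{K} A. Komar, Phys. Rev. {\bf 113} (1959) 934.
\bibitem{SB} W. Simon and R. Beig, J. Math. Phys. {\bf 24} (1983) 1163.
\bibitem{Mo} J. Moser, Trans. Amer. Math. Soc. {\bf 120} (1965) 286.
\bibitem{BSch} R. Beig and B. Schmidt, \emph{Time-independent gravitational
fields}, arXiv:gr-qc/0005047, Section 3.
\bibitem{BS} R. Beig and W. Simon, Commun. Math. Phys. {\bf 78} (1980) 75; Proc.
R. Soc. Lond. A {\bf 376} (1981) 333.
\bibitem{Ku} P. Kundu, J. Math. Phys. {\bf 22} (1981) 2006.
\bibitem{RW} T. Regge and J. A. Wheeler, Phys. Rev. {\bf 108} (1957) 1063.
\bibitem{MP} K. Martel and E. Poisson, Phys. Rev. D {\bf 71} (2005) 104003.
\bibitem{Ba} R. Bartnik, Comm. Pure Appl. Math. {\bf 39} (1986) 661.
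\bibitem{As} A. Ashtekar, Found. Phys. {\bf 15} (1985) 419.
\end{thebibliography}

\end{document}
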